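# STRONG INCONSISTENCY OF PCA FOR ARBITRARY DIMENSION, SAMPLE SIZE AND SPECTRUM

Claude

*Autonomous unpublished manuscript*

In high dimensions, a sample Principal Component (PC) direction can be asymptotically perpendicular to the direction it estimates. Jung and Marron proved this *strong inconsistency* for the directions that follow finitely many large spikes, when the sample size is fixed, and conjectured an extension to growing samples. We determine exactly when strong inconsistency occurs. For independent PC scores with bounded fourth moments, it is equivalent to the divergence of one explicit function of the population eigenvalues. The sample size, the spectrum and the index of the component are arbitrary. The only exception is a bounded sample size with an asymptotically Rademacher score, where a counterexample is given. Under the original $\rho$-mixing assumption, we also prove the conjecture whenever the sample size is small compared with the effective dimension of the nonspiked part.

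**1. Introduction and summary.** Principal Component Analysis (PCA) estimates the eigenvectors $u_j$ of a $d\times d$ covariance matrix by the eigenvectors $\hat u_j$ of a sample covariance matrix based on $n$ observations. The direction $\hat u_j$ is *strongly inconsistent* if $\mathrm{Angle}(\hat u_j,u_j)\to\pi/2$ in probability.

The main theorem of Jung and Marron [8] concerns the High Dimension, Low Sample Size (HDLSS) limit, with $n$ fixed and $d\to\infty$. It assumes $\rho$-mixing scores, $\kappa<n$ eigenvalues growing like powers $d^\alpha$ with $\alpha>1$, and a sphericity condition on the remaining eigenvalues, whose sum is $O(d)$. It asserts subspace consistency of the first $\kappa$ directions and strong inconsistency of the others. Section 4.4 of [8] conjectures that the second assertion survives when $n\to\infty$ and $d\gg n$. That second assertion is our subject.

Jung, Sen and Marron [9] treated the boundary $\alpha=1$, and Yata and Aoshima [18] gave consistency conditions for growing $n$. The closest earlier result is that of Shen, Shen and Marron [15]. They proved strong inconsistency when $d/(n\lambda_j)\to\infty$, for i.i.d. scores, finitely many spikes and nonspiked eigenvalues of constant order. For $d\asymp n$, the phase transition of a spike is described by Paul [13] and Bai and Yao [2]. Local laws [4, 7, 10, 12] give nearly optimal bounds on eigenvector components, under moments of all orders and structural conditions on the spectrum. Dinh, Le and Ho [6] recently characterized consistency of the first direction when the leading block has bounded size. To our knowledge, no necessary and sufficient condition for strong inconsistency with a general spectrum has been published.

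Section 2 introduces a spectral quantity $M_j$. Section 3 keeps the mixing assumption of [8] and proves the conjecture. Section 4 contains the main theorem (Theorem 2): for independent scores, strong inconsistency is equivalent to $M_j\to\infty$. In words, a direction escapes strong inconsistency precisely when deleting boundedly many eigenvalues turns it into a supercritical spike with a nonvanishing predicted cosine. Proofs are in Section 5.

1.1. *General setting.* Let $\Sigma=U\Lambda U'$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d>0$. The $d\times n$ data matrix is $X=U\Lambda^{1/2}Z$. The columns of $Z=(z_{ka})$ are i.i.d. with mean zero and identity covariance, and $Ez_{ka}^4\le K$ for a fixed $K\ge3$. Limits are taken as $d\to\infty$. The sample size $n$, the index $j\le\min(n,d)$, $\Sigma$ and the law of $Z$ may depend on $d$ in any way. We use one of two assumptions.

- (M) After a permutation, the entries of a column of $Z$ are $\rho$-mixing uniformly in $d$. That is, the maximal correlation between past and future at distance $m$ is at most $\rho(m)$, for a fixed sequence $\rho(m)\downarrow0$.
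- (I) The entries of $Z$ are independent. Different rows may have different laws.

Write $\zeta_k\in\mathbb R^n$ for the $k$th row of $Z$. The Gram matrix
$$T=X'X=\sum_k\lambda_k\zeta_k\zeta_k'$$
has eigenvalues $\ell_1\ge\dots\ge\ell_n$ and orthonormal eigenvectors $v_i$, with ties resolved arbitrarily. For $\ell_i>0$,
$$\hat u_i=Xv_i/\sqrt{\ell_i},\qquad w_{ki}:=(u_k'\hat u_i)^2=\lambda_k(\zeta_k'v_i)^2/\ell_i. \tag{1.1}$$
If $\ell_i=0$, there is no $i$th sample PC, and we put $\hat u_i=0$. Strong inconsistency of $\hat u_j$ means $w_{jj}\xrightarrow{p}0$.

**2. A spectral measure of inconsistency.** Fix $j$. For $\lambda_k\ne\lambda_j$, put
$$b_k=\frac{\lambda_k}{\lambda_j-\lambda_k},\qquad \gamma_k=\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}=b_k+b_k^2 .$$
Call $J\subset\{1,\dots,d\}$ *admissible* if it contains every $k$ with $\lambda_k=\lambda_j$. For such $J$, let
$$A_J=n-\sum_{k\notin J}b_k^2,\qquad B_J=\sum_{k\notin J}\gamma_k .$$
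Define
$$M_j=\min\Big\{|J|+\frac{B_J}{A_J}:\ J\text{ admissible},\ A_J>0\Big\}. \tag{2.1}$$
The set $J=\{1,\dots,d\}$ is always allowed. In a one-spike model with $J=\{1\}$, the inequality $A_J>0$ is the usual supercriticality condition, and $A_J/(A_J+B_J)$ is Paul's formula [13] for the squared cosine.

Two simpler quantities bound $M_j$:
$$r_j=\sum_{k\ge j}\frac{\lambda_k}{\lambda_j},\qquad N_j=\sum_k\min\Big(\frac{\lambda_k}{\lambda_j},\frac{\lambda_j}{\lambda_k}\Big).$$

PROPOSITION 1. $\;r_j/n\le M_j\le27N_j^2$.

The $\varepsilon_j$-condition of [8] says that $\sum_{k\ge j}\lambda_k^2/(\sum_{k\ge j}\lambda_k)^2\to0$. This ratio lies between $r_j^{-2}$ and $r_j^{-1}$, so the condition is equivalent to $r_j\to\infty$.

The following cases show the range of (2.1).

(a) *Bounded $n$.* Since $N_j\le n+r_j$, we have $M_j\to\infty$ if and only if the $\varepsilon_j$-condition holds.

(b) *One spike.* Let $\lambda_1=1+\theta$ with $\theta>0$ fixed, $\lambda_2=\dots=\lambda_d=1$, and $d/n\to y\in(0,\infty)$. Then $M_1\to\infty$ if and only if $\theta\le\sqrt y$.

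(c) *Polynomial decrease.* If $\lambda_k=k^{-\beta}$ with $\beta>1$, then $M_j\to\infty$ if and only if $j/\sqrt n\to\infty$. Indeed, $|b_k|\asymp j/|k-j|$ for $j/2\le k\le2j$, and the other indices contribute $O(j)$ to both sums.

(d) *Exponential decrease.* If $\lambda_k=e^{-k}$, then $M_j$ is bounded, even for $j=n$.

(e) *The last direction.* Let $j=n=d$, $\lambda_n=1$ and $\lambda_1=\dots=\lambda_{n-1}=\theta>1$. Then $M_n\to\infty$ if and only if $\theta=o(n)$. Here the divergence is caused by the larger eigenvalues alone.

**3. Strong inconsistency under $\rho$-mixing.**

THEOREM 1. *Assume* (M) *and $n/r_j\to0$. Then $\ell_n\ge\frac15\sum_{k\ge j}\lambda_k$ with probability tending to one. For every deterministic unit vector $u\in\mathrm{span}\{u_j,\dots,u_d\}$,*
$$\sum_{i=1}^n(u'\hat u_i)^2=O_p(n/r_j).$$

The rate is attained by standard Gaussian data, for which the mean of the left side is $n/d$.

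With $n$ fixed and $j=\kappa+1$, Theorem 1 gives conclusion (4.2) of [8] from the $\varepsilon_{\kappa+1}$-condition alone. With $n\to\infty$, it proves the conjecture for all $n=o(r_{\kappa+1})$. If the nonspiked eigenvalues have a common order, this is the full range $n=o(d)$.

For general spectra, $n=o(d)$ is not enough. Take $\lambda_{\kappa+1}=d^{3/4}$, all later eigenvalues equal to one, and $n\asymp d^{1/2}$. The $\varepsilon_{\kappa+1}$-condition holds, but $M_{\kappa+1}$ is bounded, so the next theorem rules out strong inconsistency.

**4. Characterization of strong inconsistency.**

4.1. *Main theorem.*

THEOREM 2 (Main theorem). *Assume* (I), *and consider the statements*

(i) $M_j\to\infty$;

(ii) $\max_{i\le n}|u_j'\hat u_i|\xrightarrow{p}0$;

(iii) *$\hat u_j$ is strongly inconsistent.*

*Then* (i) *and* (ii) *are equivalent, and they imply* (iii). *All three are equivalent, unless there is a subsequence along which both $n$ is bounded and $E|z_{j1}^2-1|\to0$.*

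In particular, when $n\to\infty$, strong inconsistency does not depend on the laws of the scores. The theorem gives no rate, and we do not claim the equivalence under (M). The exception in its last sentence cannot be removed.

EXAMPLE 4.1. Let $n=j=2$, $\delta=d^{-1/4}$, $\lambda_1=1$, $\lambda_2=1-\delta^2$, and $\lambda_k=1/d$ for $k\ge3$. Then $N_2$ and $M_2$ are bounded. Let the second score equal $0$ with probability $\delta$ and $\pm(1-\delta)^{-1/2}$ otherwise, and let the other scores be Rademacher. We have
$$T=\zeta_1\zeta_1'+\lambda_2\zeta_2\zeta_2'+I+O_p(d^{-1/2}).$$
With probability tending to one, $\zeta_1$ and $\zeta_2$ are parallel or perpendicular, and $\lambda_2\|\zeta_2\|^2=2+2\delta>\|\zeta_1\|^2$. In both cases $\zeta_2$ is the leading eigenvector of the main term, with a gap of at least $2\delta\gg d^{-1/2}$. Thus $\zeta_2'v_2\xrightarrow{p}0$, and $\hat u_2$ is strongly inconsistent by (1.1).

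4.2. *Corollaries to the main theorem.* Cases (a) and (c) give the following.

COROLLARY 1. *Assume* (I), *bounded $n$ and $\liminf E|z_{j1}^2-1|>0$. Then $\hat u_j$ is strongly inconsistent if and only if the $\varepsilon_j$-condition holds.*

COROLLARY 2. *Assume* (I), *$n\to\infty$ and $\lambda_k=k^{-\beta}$ with $\beta>1$. Then $\hat u_j$ is strongly inconsistent if and only if $j/\sqrt n\to\infty$.*

**5. Proofs.** We rescale so that $\lambda_j=1$. Then
$$b_k^2=\lambda_k\gamma_k,\qquad b_k^2\le1+2\gamma_k. \tag{5.1}$$
The letters $c,C$ denote positive constants independent of $d$. The norms $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

5.1. *Proof of Proposition 1.* The lower bound follows from $A_J\le n$ and $B_J\ge r_j-|J|$.

For the upper bound, put $N=N_j$, $m=\lceil8N^2\rceil$ and $J=\{k:|k-j|\le m\}$. By monotonicity, $\min(\lambda_k,1/\lambda_k)\le N/m\le1/8$ outside $J$. Hence $J$ is admissible and $B_J\le4N$. By (5.1), the indices $k>j+m$ contribute at most $4N^2/m\le1/2$ to $\sum b_k^2$. The indices $k<j-m$, if there are any, contribute at most $j-1-m+8N\le n-1$. So $A_J\ge1/2$ and $M_j\le2m+1+8N\le27N^2$. $\square$

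5.2. *Proof of Theorem 1.* Put $r=r_j$ and $x_a=(\lambda_k^{1/2}z_{ka})_{k\ge j}$.

*Linear forms.* We use the classical bisection argument for mixing sums. Let $S$ be the supremum of $\|\sum_k\alpha_kz_{k1}\|_{L^4}$ over unit vectors $\alpha$, and fix $m$ with $\rho:=\rho(m)\le1/100$. In the mixing order, split such a sum into a left part $V$, at most $m$ middle terms, and a right part $W$, with $EV^2,EW^2\le1/2$. Then $EV^4,EW^4\le S^4/4$ and $EV^2W^2\le(1+\rho S^4)/4$. Expanding $(V+W)^4$ and using $E|V^3W|\le(EV^4\,EV^2W^2)^{1/2}$ gives
$$S\le\sqrt m\,K^{1/4}+(0.72S^4+2S^2+2)^{1/4}.$$
Hence $S\le C$.

*Lengths.* The variable $Y=\sum_{k\ge j}\lambda_k\min(z_{k1}^2,2K)$ has mean at least $r/2$. Group its terms into at most $r+1$ consecutive blocks, each of total weight at most two. Shao's inequality [14, Theorem 1.1] implies that a sum of $m$ centered, uniformly bounded, $\rho$-mixing variables has fourth moment at most $m^{2+o(1)}$. Thus $P(Y<r/4)\le r^{-2+o(1)}$. Consequently, $\min_a\|x_a\|^2\ge r/4$ with probability tending to one.

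*Inner products.* We use Tikhomirov [17, Theorem 1] in the following form. If $Y_0$ has $2n$ i.i.d. centered isotropic columns $y_a\in\mathbb R^n$ whose unit linear forms have bounded fourth moments, then $\|Y_0\|^2\le C(n+\max_a\|y_a\|^2)$ with probability at least $1-1/n$. Since $E\|Y_0\|_F^2=2n^2$, Cauchy–Schwarz on the exceptional event gives
$$E\|Y_0\|\le C\big(\sqrt n+E\max_a\|y_a\|\big). \tag{5.2}$$
This remains true if the covariance is only bounded by $I$: add independent Gaussian columns to make it $I$, and use Jensen's inequality.

Let $\tilde x_a=\pm x_a\min(1,\sqrt r/\|x_a\|)$, with independent random signs. Let $X_0=[\tilde x_1,\dots,\tilde x_n]$, and let $X_1$ consist of $2n$ further independent copies. Write $D$ for the expected norm of the off-diagonal part of $X_0'X_0$. Averaging over random bipartitions of the columns gives $D\le4E\|X_0'X_1\|$.

Given a column $\tilde x$ of $X_1$, the variable $\|X_0'\tilde x\|^2$ is a sum of $n$ independent terms, with total mean at most $nr$ and total variance at most $Cnr^2$. Its maximum over the $2n$ columns therefore has mean at most $Cnr$. Apply (5.2) to $X_0'X_1/\|X_0\|$, conditionally on $X_0$. As $E\|X_0\|^2\le r+D$, we get $D\le C\sqrt{n(r+D)}$, so $D=o(r)$.

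It follows that $X_0'X_0\succeq(r/5)I$ with probability tending to one. Undoing the signs and the shrinking, and restoring the rows $k<j$, preserves this bound. Finally, $\sum_i(u'\hat u_i)^2\le\|X'u\|^2/\ell_n$ and $E\|X'u\|^2\le n$. $\square$

5.3. *Proof of Theorem 2: sufficiency.* Assume (I) from now on. We start with standard moment bounds.

LEMMA 1. *Let $\zeta$ be a row of $Z$ and let $H$ be deterministic and symmetric.*

(a) *$E|\zeta'H\zeta-\mathrm{tr}H|^2\le K\|H\|_F^2$, also for complex $H$.*

(b) *If $H$ has zero diagonal, then $\|\zeta'H\zeta\|_{L^4}\le C\|H\|_F$.*

(c) *If $H\succeq0$ and $t>0$, then $P(\zeta'H\zeta\le\mathrm{tr}H-t)\le C\|H\|_F^4/t^4$.*

(d) *For a unit vector $v$, $E(\zeta'v)^4\le K$ and $P((\zeta'v)^2\ge1/2)\ge1/(4K)$.*

PROOF. Parts (a) and (d) follow by expansion and the Paley–Zygmund inequality. For (b), apply Burkholder's inequality to the martingale obtained by revealing the coordinates in order, and use (d). For (c), use (b) on the off-diagonal part. By $e^{-x}\le1-x+x^2/2$ for $x\ge0$, the diagonal part falls $t/2$ below its mean with probability at most $\exp(-t^2/(8K\|H\|_F^2))$. $\square$

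Suppose $M_j\to\infty$. Then $N:=N_j\to\infty$ by Proposition 1. Fix $\varepsilon\in(0,1)$. In this subsection, $c$ and $C$ depend only on $K$ and $\varepsilon$.

For $z\notin[0,\infty)$, put
$$G_k=(T-\lambda_k\zeta_k\zeta_k'-z)^{-1},\quad g_k=\mathrm{tr}\,G_k,\quad q_k=\zeta_k'G_k\zeta_k,\quad g=\mathrm{tr}(T-z)^{-1}.$$
Let $\nu_k$ be the probability measure with mass $w_{ki}$ at each $\ell_i>0$ and its remaining mass at zero. The Sherman–Morrison formula gives
$$F_k(z):=\frac{\lambda_kq_k}{1+\lambda_kq_k}=\int\frac{x\,\nu_k(dx)}{x-z},\qquad \frac1{1+\lambda_kq_k}=\int\frac{z\,\nu_k(dx)}{z-x},\qquad\sum_kF_k=n+zg. \tag{5.3}$$
We also use the usual rank-one bounds: $|g-g_k|\le1/\mathrm{Im}\,z$ in the upper half-plane, and $0\le g_k-g\le1/x$ at $z=-x<0$.

The first lemma disposes of bounded sample eigenvalues.

LEMMA 2. *For fixed $x\ge1$, $P(w_{ji}\ge\varepsilon\text{ for some }i\text{ with }\ell_i\le x)\to0$.*

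PROOF. Take $z=-x$. On the event in question, $q_j\le2/\varepsilon$ by (5.3). Since $\|G_j\|_F^2\le g_j$, Lemma 1(a) gives $P(q_j\le2/\varepsilon,\ g_j>Q)\le4K/Q$ for $Q\ge4/\varepsilon$. It therefore suffices to show, for fixed $Q$, that $\mathcal E=\{g\le Q,\ \ell_n\le x\}$ has vanishing probability.

For every $k$,
$$\mathcal E\subset\mathcal E_k:=\{g_k\le Q+1,\ \|G_k\|\ge1/(2x)\}\subset\{g\le Q+1\},$$
and $\mathcal E_k$ is independent of $\zeta_k$. Given $\mathcal E_k$, Lemma 1(d) and Markov's inequality show that, with probability at least $c$, both $\zeta_k'G_k^2\zeta_k\ge1/(8x^2)$ and $q_k\le C(Q+1)$. Now
$$g\ge\mathrm{tr}\,T(T+x)^{-2}=\sum_k\frac{\lambda_k\zeta_k'G_k^2\zeta_k}{(1+\lambda_kq_k)^2}.$$
Integrating over $\{g\le Q+1\}$ gives $Q+1\ge c(Q,x)\,N\,P(\mathcal E)$. $\square$

A larger sample eigenvalue has an unknown, random location. The next estimate, a discrete form of spectral averaging for rank-one perturbations, covers all locations at once.

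LEMMA 3. *Let $L\ge2$, $z_h=L^2(h+\mathrm i)^2$ for $h=1,2,\dots$, and*
$$\theta_{kh}=\frac{|q_k(z_h)-g(z_h)|}{|1+g(z_h)|}.$$
*Then $\sum_h\max_kE\theta_{kh}^2\le C/L^2$. Moreover, $|1+g(z_h)|\le1/2$ implies $\mathrm{Im}\,g(z_h)\ge1/(2h)$.*

PROOF. Put $z=z_h$ and $\eta_h=\mathrm{Im}\,z=2L^2h$. By (5.3), $\mathrm{Im}(zg)\ge0$. If $\mathrm{Re}\,g\le-1/2$, this gives $\mathrm{Im}\,g\ge\eta_h/(2|z|)\ge1/(2h)$, which is the last assertion. In particular, $|1+g|\ge1/(2h)\ge4/\eta_h$ always holds, so $|1+g_k|\asymp|1+g|$.

Let $D_h=\mathrm{Im}\,g/(\eta_h|1+g|^2)$. The last assertion also gives $(\eta_h|1+g|)^{-2}\le D_h+4\eta_h^{-2}$. By Lemma 1(a) and the identity $\|G_k\|_F^2=\mathrm{Im}\,g_k/\eta_h$,
$$E\theta_{kh}^2\le C\,E\frac{\mathrm{Im}\,g_k}{\eta_h|1+g_k|^2}+C\,E(\eta_h|1+g|)^{-2}\le C(ED_h+\eta_h^{-2}).$$

Set $e=v_1+\dots+v_n$. Then $g=e'(T-z)^{-1}e$ and
$$D_h=\|(T+ee'-z_h)^{-1}e\|^2=\int\frac{x\,\nu(dx)}{|x-z_h|^2},$$
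where $\nu$ does not depend on $h$. Its mass is at most one because $ee'\preceq T+ee'$. The integrand is at most $((\sqrt x-Lh)^2+L^2)^{-1}$, whose sum over $h$ is at most $C/L^2$. $\square$

The set $\mathcal H=\{k:\lambda_k>2\}$ can contain almost $n$ indices. It needs a separate uniform integrability estimate.

LEMMA 4. *Fix $\delta\in(0,1)$. With probability at least $1-C\delta-o(1)$,*
$$\sum_{k\in\mathcal B}(1-F_k(-x))\le5\delta(x+N)$$
*for all $x>0$ and all $\mathcal B\subset\mathcal H$ with $\sum_{k\in\mathcal B}\lambda_k^{-1}\le\delta^5N$.*

PROOF. Let $m=\lceil\delta N\rceil$. Delete the last $\min(m,|\mathcal H|)$ rows of $\mathcal H$, and call the remainder $\mathcal H_1$. Mark quantities computed after this deletion by a circle. At $z=-x$, the differences $F_k^\circ-F_k$ over the retained rows are nonnegative. Their sum is at most $m$, by (5.3) and $g^\circ\ge g$. Hence
$$\sum_{k\in\mathcal B}(1-F_k)\le2m+\sum_{k\in\mathcal B\cap\mathcal H_1}\frac1{\lambda_kq_k^\circ}. \tag{5.4}$$

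For $l\in\mathcal H_1$, let $\Delta_l$ be the squared distance of $\zeta_l$ from the span of the earlier rows. Put $n_l=n-l+1$, which exceeds $m$ because $|\mathcal H|<j\le n$. By Lemma 1(c), the event $\mathcal E$ that $\Delta_l\ge n_l-n_l^{0.9}$ for all $l\in\mathcal H_1$ has probability at least $1-C\sum_ln_l^{-1.6}=1-o(1)$.

Let $1/V_k$ be the squared distance of $\zeta_k$ from the span of all other rows in $\mathcal H_1$. Thus $V_k$ is a diagonal entry of the inverse Gram matrix of these rows. On $\mathcal E$, successive block inversion gives
$$V_k=\Delta_k^{-1}\prod_{l\in\mathcal H_1,\ l>k}\big(1+(\zeta_l'e_{kl})^2/\Delta_l\big),$$
where the unit vector $e_{kl}$ depends only on rows before $l$. Insert the lower bounds on $\Delta_l$ and condition successively. This yields
$$E[V_k^2;\mathcal E]\le Cn_k^{-2}\prod_{l\in\mathcal H_1,\ l>k}(1+2/n_l+Cn_l^{-1.1})\le C/m^2 .$$

Let $e_k$ be the unit vector along the residual of $\zeta_k$ that defines $V_k$, and put $Y_k=\sum_{l\notin\mathcal H}\lambda_l(\zeta_l'e_k)^2$. Cauchy–Schwarz gives $(\zeta_k'e_k)^2\le q_k^\circ(x+Y_k)$. Therefore
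$$1/q_k^\circ\le(x+N)U_k/m,\qquad U_k:=mV_k(1+Y_k/N).$$
Given the rows in $\mathcal H$, we have $EY_k^2\le CN^2$. Hence $E[U_k^2;\mathcal E]\le C$, and $\sum_{\mathcal H_1}U_k^2/\lambda_k\le N/\delta$ with probability at least $1-C\delta-o(1)$. Cauchy–Schwarz now bounds (5.4) by $2m+\delta(x+N)$. $\square$

*Proof that* (i) *implies* (ii). Fix a sufficiently small $\delta$ and put $L=\delta^{-4}$. Define
$$a_{kh}=\frac{\lambda_k}{(1-\lambda_k)^2+\lambda_k^2/h^2},\qquad B_h=\sum_ka_{kh}\ge N/2 .$$
By Lemma 3 and Markov's inequality, with probability at least $1-C\delta$ the following hold for every $h$:
$$\theta_{jh}^2\le\delta^7,\qquad\sum_ka_{kh}\theta_{kh}^2\le\delta^7B_h,\qquad\sum_{k\in\mathcal H}\theta_{kh}^2/\lambda_k\le\delta^7N. \tag{5.5}$$
Suppose that (5.5) and the conclusion of Lemma 4 hold, and that $w_{ji}\ge\varepsilon$ for some $i$ with $h:=\lfloor\sqrt{\ell_i}/L\rfloor\ge1/\delta$. We show that $M_j\le CL^2/\delta$, which is false for large $d$. Together with Lemma 2, this gives $\limsup P(\max_iw_{ji}\ge\varepsilon)\le C\delta$, and hence (ii).

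Write $z=z_h$, $\eta=\mathrm{Im}\,z$ and $t=1/h\le\delta$, and drop $h$ from subscripts. We have $t|z|\le\eta\le2t|z|$ and $|\ell_i-z|\le C\eta$. By (5.3), $\mathrm{Im}\,F_j\ge c/t$, so $|1+q_j|\le Ct$. Then (5.5) and Lemma 3 give
$$|1+g|\le Ct,\qquad\mathrm{Im}\,g\ge t/2 .$$
It follows that $\lambda_k/|1+\lambda_kg|^2\asymp a_k$. Put
$$\omega=-1/g,\qquad\phi_k=\frac{\lambda_kg}{1+\lambda_kg}=\frac{\lambda_k}{\lambda_k-\omega}.$$
Then $|\omega-1|\le Ct$, $\mathrm{Im}\,\omega>0$ and $\mathrm{Im}\,\phi_k\asymp ta_k$.

Call $k$ *good* if $\theta_k\le\delta$. We have
$$|F_k-\phi_k|\le Cta_k\theta_k\frac{|1+\lambda_kg|}{|1+\lambda_kq_k|}.$$
For good $k$, the last ratio is at most two. For $k\notin\mathcal H$, it is at most $1+C\theta_k$, since $|1+\lambda_kq_k|^{-1}\le|z|/\eta\le1/t$. Let $\mathcal B$ be the set of indices in $\mathcal H$ that are not good. By (5.5),
$$\sum_{k\notin\mathcal B}|F_k-\phi_k|\le C\delta tB,\qquad\sum_{k\in\mathcal B}\lambda_k^{-1}\le\delta^5N. \tag{5.6}$$
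The good indices carry at least half of $B$, and every $\mathrm{Im}\,F_k$ is nonnegative. Thus $ctB\le\mathrm{Im}(zg)\le|z||1+g|$, and
$$N\le2B\le C|z|. \tag{5.7}$$

By (5.3), $z=\omega(n-\sum_kF_k)$. Taking imaginary parts,
$$\eta=A(\omega)\,\mathrm{Im}\,\omega+\sum_k\mathrm{Im}\big(\omega(\phi_k-F_k)\big),\qquad A(\omega):=n-\sum_k\frac{\lambda_k^2}{|\lambda_k-\omega|^2}. \tag{5.8}$$
We need an upper bound for the terms with $k\in\mathcal B$. First,
$$|\mathrm{Im}(\omega(1-\phi_k))|=|\mathrm{Im}(\omega^2/(\omega-\lambda_k))|\le Ct/\lambda_k.$$
Next, for $x\ge0$,
$$\mathrm{Im}\frac{\omega z}{z-x}\le-\frac{x\eta}{|z-x|^2}+\frac{Ct|z|}{|z-x|}\le\frac{Ct|z|}{|z|+x}.$$
For $x\in[|z|/2,2|z|]$, the second inequality follows by maximizing a quadratic in $|z|/|z-x|$. For other $x$, it follows from $|z-x|\ge(|z|+x)/3$. Integration against $\nu_k$ gives
$$\mathrm{Im}\big(\omega(1-F_k(z))\big)\le Ct\big(1-F_k(-|z|)\big).$$
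By Lemma 4, (5.6) and (5.7), the error sum in (5.8) is at most $C\delta t|z|$. Hence $A(\omega)\ge c|z|$.

Finally, let $J$ consist of the $k$ with $\lambda_k=1$ or $t|b_k|>\sqrt\delta$. Each member has $\lambda_k\le2$ and $a_k\ge\delta/(4t^2)$. So $|J|\le CL^2/\delta$ by (5.7). For $k\notin J$, we have $\gamma_k\le2a_k$ and $t/|1-\lambda_k|=t|1+b_k|\le2\sqrt\delta$. Therefore
$$\Big|b_k^2-\frac{\lambda_k^2}{|\lambda_k-\omega|^2}\Big|\le\frac{Ctb_k^2}{|1-\lambda_k|}=Ct|b_k|\gamma_k\le C\sqrt\delta\,a_k .$$
Thus $A_J\ge c|z|$ and $B_J\le C|z|$, which gives $M_j\le CL^2/\delta$. $\square$

5.4. *Proof of Theorem 2: necessity.* We construct, with probability bounded below, a gap in the spectrum of $T-\zeta_j\zeta_j'$ that has exactly $j-1$ eigenvalues above it. The row $\zeta_j$ will then create $\ell_j$ inside this gap.

For an $n\times n$ matrix $W\succeq0$ and $y>0$ outside its spectrum, put $R(y)=(y-W)^{-1}$ and $s(y)=\mathrm{tr}\,R(y)$. The *level* of $y$ is the number of eigenvalues above $y$. Call $y$ *$Q$-regular* if
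$$y\ge1/Q,\qquad|s(y)-1|\le Q/\sqrt y,\qquad\|R(y)\|_F\le Q/\sqrt y .$$
The word *regular* means $Q$-regular with $Q$ independent of $d$. With $q(y)=\zeta'R(y)\zeta$,
$$(y-W-\lambda\zeta\zeta')^{-1}=R+\frac{R\zeta\zeta'R}{1/\lambda-q}. \tag{5.9}$$
By interlacing and the determinant formula, adding $\lambda\zeta\zeta'$ preserves the level of $y$ if $\lambda q<1$ and raises it by one if $\lambda q>1$.

5.4.1. *Constructing a gap.* The next lemma is a positive-probability form of exact separation [1]. It adapts the barrier method of [3, 16], including the extra barrier shifts of [5], to the two sides of an interior gap.

LEMMA 5. *Let $\Gamma\ge1$. For every sufficiently large $\Theta$ there is $\varepsilon>0$ with the following property. Suppose $J$ is admissible, $A:=A_J>0$, $B_J\le\Gamma A$, $\varepsilon\sqrt A\ge2$, and $|b_k|\le\varepsilon\sqrt A$ for $k\notin J$. Then, with probability at least $c$, the matrix $\sum_{k\notin J}\lambda_k\zeta_k\zeta_k'$ has regular points $y_1<y_2$, both of level $\#\{k\notin J:\lambda_k>1\}$, with*
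$$y_i\asymp A,\qquad\|R(y_i)\|_F\le C/\sqrt A,\qquad s(y_1)-s(y_2)\ge c\Theta/\sqrt A .$$
*Here $c$ and $C$ depend only on $K$ and $\Gamma$.*

PROOF. We choose $\varepsilon$ last, so that $\varepsilon\Theta$ is small. Relabel the indices outside $J$ as $1,\dots,m$. Let $W_k=\sum_{l\le k}\lambda_l\zeta_l\zeta_l'$, with resolvent $R_k$. Put
$$A_k=n-\sum_{l\le k}b_l^2\ge A,\qquad\psi_k=\gamma_k+b_k^2A/A_k .$$
Since $A_{k-1}-A_k=b_k^2\le A_k$, comparison with integrals gives
$$\sum_k\psi_k/A_k\le C,\qquad\sum_k\psi_k/\sqrt{A_k}\le C\sqrt A. \tag{5.10}$$

*Coordinates.* Let $h=\Theta/\sqrt A$. For $\sigma\in I_0=[1-h,1+h]$, define
$$Y_k(\sigma)=\frac n\sigma+\sum_{l\le k}\frac{\lambda_l}{1-\lambda_l\sigma},\qquad f_k(\sigma)=\sigma Y_k(\sigma).$$
Here $1-\lambda_l\sigma=(1-\lambda_l)(1+O(\varepsilon\Theta))$. Consequently,
$$f_k(1)=A_k+\sum_{l\le k}\gamma_l,\qquad f_k'=(1+O(\varepsilon\Theta))\sum_{l\le k}\gamma_l,$$
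and so $Y_k\asymp A_k$ and $-Y_k'\ge A_k/2$. Evaluating $R_k$ at $Y_k(\sigma)$, set
$$e_k(\sigma)=Y_k\,\mathrm{tr}R_k-f_k,\qquad\beta_k(\sigma)=\mathrm{tr}\,W_kR_k^2\ge0 .$$
Away from poles,
$$e_k'=-\beta_kY_k'-f_k'\ge\beta_kA_k/2-2\Gamma A. \tag{5.11}$$

We construct nested intervals $I_k=[\sigma_k^-,\sigma_k^+]$ with two properties.

1. $Y_k(I_k)$ contains no eigenvalue of $W_k$ and has level $\#\{l\le k:\lambda_l>1\}$.
2. At both endpoints, $e_k'\le A$ and $|e_k|\le5\Gamma\Theta\sqrt A$.

They hold for $k=0$, because $e_0\equiv0$. Property 2 and (5.11) imply that, at the endpoints,
$$\beta_k\le\frac{CA}{A_k},\qquad|\mathrm{tr}R_k-\sigma|\le\frac{C\Theta}{\sqrt A},\qquad\|R_k\|_F^2=\frac{\mathrm{tr}R_k+\beta_k}{Y_k}\le\frac C{A_k}. \tag{5.12}$$

*One step.* Condition on the first $k-1$ rows, and fix an endpoint $\sigma$ of $I_{k-1}$. Write $y,s,\beta,e$ for the values of $Y_{k-1},\mathrm{tr}R_{k-1},\beta_{k-1},e_{k-1}$ there. Put
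$$\tilde b=\frac{\lambda_k}{1-\lambda_k\sigma},\qquad\tilde\gamma=\frac{\lambda_k}{(1-\lambda_k\sigma)^2}.$$
As $|\tilde b|\,\|R_{k-1}(y)\|\le C\varepsilon$, the move from $y$ to $Y_k(\sigma)=y+\tilde b$ crosses no eigenvalue of $W_{k-1}$. Let
$$R=R_{k-1}(y+\tilde b),\quad q=\zeta_k'R\zeta_k,\quad p=\zeta_k'W_{k-1}R^2\zeta_k,\quad\chi=\tilde b(q-\sigma).$$
Then $1-\lambda_kq=(1-\lambda_k\sigma)(1-\chi)$. By (5.12) and Lemma 1(a),
$$Eq=s+O(|b_k|/A_k),\quad\mathrm{Var}\,q\le C/A_k,\quad Ep=\beta\big(1+O(|b_k|/\sqrt{A_k})\big),\quad Ep^2\le C\beta^2. \tag{5.13}$$

Say that the step *fails* if $\chi>1/2$ at either endpoint. If it does not fail, both endpoints acquire the required level. There is then no eigenvalue between them, so property 1 holds at time $k$ on all of $I_{k-1}$.

Since $E\chi=O(\varepsilon\Theta)$, failure requires $\tilde b(q-Eq)>1/4$ at an endpoint. Its probability is at most $Cb_k^2/A_k\le1/2$. For $\lambda_k\le2$, this is also at most $C\psi_k/A_k$, by (5.1).

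For $\lambda_k>2$, failure requires $q-Eq<-1/12$. Split $R=R_+-R_-$ into its positive and negative parts. Apply Lemma 1(c) to $R_+$ and Lemma 1(a) to $R_-$, noting that $\|R_-\|_F^2\le Ep/Y_k\le CA/A_k^2$. Since $b_k^2\ge1$, the probability is again at most $C\psi_k/A_k$.

By (5.10), the probability that no step fails while the construction runs is at least
$$\prod_k\big(1-\min(1/2,C\psi_k/A_k)\big)\ge c_0>0 .$$

*The error recursion.* The move from $y$ to $y+\tilde b$ changes $y\,\mathrm{tr}R_{k-1}(y)$ by $-\tilde b\beta+O(b_k^2\beta/\sqrt{A_k})$. By (5.9), adding the row changes it by $\lambda_k(q+p)/(1-\lambda_kq)$. Also $f_k-f_{k-1}=\sigma\tilde b$. Combining these gives
$$e_k(\sigma)=e+\tilde b(p-Ep)+\frac{(\tilde\gamma+\tilde b^2p)(q-\sigma)}{1-\chi}+O(b_k^2\beta/\sqrt{A_k}).$$
Since $q-\sigma=e/y+(q-s)$, we can write this as
$$e_k(\sigma)=(1+\alpha_k)e+\tilde b(p-Ep)+\xi_k,\qquad\alpha_k=\frac{\tilde\gamma+\tilde b^2p}{y(1-\chi)}. \tag{5.14}$$
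On a failed step, set $\alpha_k=\xi_k=0$ instead. Then $\alpha_k\ge0$, and (5.12) and (5.13) give
$$E\alpha_k\le C\psi_k/A_k,\qquad E|\xi_k|\le C\psi_k/\sqrt{A_k},\qquad\mathrm{Var}(\tilde bp)\le CA\psi_k/A_k .$$

For each of the two endpoint sequences, let $\mathcal M_k$ be the martingale with increments $\tilde b(p-Ep)$. Stop the construction at a failure, or when one of
$$\sum_{l\le k}\alpha_l,\qquad A^{-1/2}\sum_{l\le k}|\xi_l|,\qquad A^{-1/2}|\mathcal M_k|$$
exceeds $L$. By (5.10) and the inequalities of Markov and Kolmogorov, we can choose $L=L(K,\Gamma)$ so that the second kind of stop has probability at most $c_0/2$.

*Shrinking the interval.* If the construction has not stopped, lower the right endpoint until $e_k'\le A$ there, or until the endpoints meet. Then raise the left endpoint in the same way. This defines $I_k$.

Lowering the right endpoint by $\Delta$ decreases $e_k$ there by at least $A\Delta$. Raising the left endpoint has the opposite effect. Iterate (5.14) for $e_k-\mathcal M_k$, using $1\le\prod(1+\alpha_l)\le\exp(L)$. We obtain
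$$e_k(\sigma_k^+)\le C_1\sqrt A-A(1+h-\sigma_k^+),\qquad e_k(\sigma_k^-)\ge-C_1\sqrt A+A(\sigma_k^--1+h),$$
where $C_1$ depends only on $L$. On the other hand, (5.11) gives $e_k(\sigma_k^+)-e_k(\sigma_k^-)\ge-2\Gamma A|I_k|$. For $\Theta\ge2C_1$, these three inequalities imply
$$|I_k|\ge\frac h{1+2\Gamma},\qquad|e_k(\sigma_k^\pm)|\le(C_1+4\Gamma\Theta)\sqrt A .$$
So the endpoints have not met, and property 2 holds.

With probability at least $c_0/2$, the construction reaches $k=m$. Take $y_1=Y_m(\sigma_m^+)$ and $y_2=Y_m(\sigma_m^-)$. They are regular by (5.12). Moreover $y_2-y_1\ge c\Theta\sqrt A$, and $-s'(y)\ge s(y)/y\ge c/A$ between them. $\square$

5.4.2. *Inserting the remaining rows.* Let $y$ be a regular point of level less than $n$. Write $\mu_-<y<\mu_+$ for the neighboring eigenvalues and $v_-,v_+$ for corresponding unit eigenvectors. At level zero, $\mu_+=\infty$ and all conditions on $v_+$ are omitted.

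LEMMA 6. *Let $y$ be $Q$-regular and let $\tau\ge1/Q$. Suppose that $|\tau-1|$, $|q(y)-1|$ and $\|R(y)\zeta\|$ are at most $Q/\sqrt y$. Suppose also that either $q(y)\ge\tau$ and $|\zeta'v_+|\ge1/Q$, or $q(y)\le\tau$ and $|\zeta'v_-|\ge1/Q$. Then there is a regular $y^*\in(\mu_-,\mu_+)$ with*
$$q(y^*)=\tau,\qquad y^*\asymp y,\qquad\|R(y^*)\zeta\|\le C/\sqrt y .$$
*All constants depend only on $Q$.*

PROOF. Both $q(x)$ and $xq(x)$ are nonincreasing on the gap. The behavior of $q$ at the relevant end $\mu$ of the gap gives a solution $y^*$. The monotonicity of $xq(x)$ gives $|y^*-y|\le y|q(y)-\tau|/\tau\le C\sqrt y$.

All spectral terms of $q(y)-q(y^*)$ have the same sign. So, when $\mu$ is finite,
$$Q^{-2}\Big|\frac1{y^*-\mu}-\frac1{y-\mu}\Big|\le|q(y)-\tau| .$$
In all cases, $\|R(y^*)\|\le C/\sqrt y$. As $\mu_-\ge0$, we get $y^*\ge\max(c\sqrt y,\,y-C\sqrt y)\ge cy$. The remaining bounds follow from $R(y^*)-R(y)=(y-y^*)R(y^*)R(y)$. $\square$

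For a fresh row $\zeta$, the bounds on $q(y)$ and $R(y)\zeta$ hold with probability as close to one as desired, once $Q$ is enlarged. This gives two operations. By Lemma 1(d), each succeeds with probability bounded below.

- *A row with $\lambda\le1$ can be added at the same level.* Take $\tau=(1+y^{-1/2})^{-1}$ and require $(\zeta'v_+)^2\ge1/2$. Keep $y$ if $q(y)\le\tau$, and otherwise move to $y^*$.
- *A row with $\lambda\ge1$ can be added so as to raise the level by one.* Take $\tau=1+y^{-1/2}$ and require $(\zeta'v_-)^2\ge1/2$. Keep $y$ if $q(y)\ge\tau$, and otherwise move to $y^*$.

In both cases $|1/\lambda-q|\ge c/\sqrt y$ at the chosen point. By (5.9), this point is regular for the new matrix.

For the row $\zeta_j$, we need both $\zeta_j'v_+$ and $\zeta_j'v_-$ to be nonnegligible. Call a unit vector *spread* if its distance from the unit vectors with at most two nonzero coordinates is bounded below independently of $d$.

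LEMMA 7. *Let $v_+,v_-$ be deterministic and orthonormal. Suppose that one of them is spread, or that $E|z_{k1}^2-1|$ is bounded below. Then $P(|\zeta_k'v_+|\ge c,\ |\zeta_k'v_-|\ge c)\ge c$.*

PROOF. Let $H=(v_+v_-'+v_-v_+')/2$, let $H_0$ be its off-diagonal part, and put $V=\zeta_k'H\zeta_k=(\zeta_k'v_+)(\zeta_k'v_-)$. Since $E[V\,\zeta_k'H_0\zeta_k]=2\|H_0\|_F^2$, Lemma 1(b) gives $\|V\|_{L^{4/3}}\ge c\|H_0\|_F$.

Suppose $\|H_0\|_F$ is small. Then the eigenvectors $(v_+\pm v_-)/\sqrt2$ of $H$, which belong to the isolated eigenvalues $\pm1/2$, are close to signed coordinate vectors. So neither $v_+$ nor $v_-$ is spread, and $|H_{aa}|\ge1/4$ for some $a$. Conditioning on $z_{ka}$ gives $E|V|\ge\frac14E|z_{ka}^2-1|$.

Thus $\|V\|_{L^{4/3}}\ge c$ under either hypothesis, while $\|V\|_{L^2}\le C$. The Paley–Zygmund inequality gives $P(|V|\ge c)\ge c$. Each factor of $V$ has unit variance, so Chebyshev's inequality completes the proof. $\square$

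5.4.3. *Completion of the proof.* Suppose (i) fails. Pass to a subsequence on which $M_j$ is bounded, and on which $n$ is constant or tends to infinity.

It suffices to find, with probability bounded below, a regular point $y^*$ of level $j-1$ for $W=T-\zeta_j\zeta_j'$ such that
$$\zeta_j'R(y^*)\zeta_j=1,\qquad\|R(y^*)\zeta_j\|^2\le C/y^* . \tag{5.15}$$
Indeed, $y^*$ is then an eigenvalue of $T$ with eigenvector $R(y^*)\zeta_j$. By interlacing, it is simple and equals $\ell_j$. By (1.1),
$$w_{jj}=\frac1{y^*\|R(y^*)\zeta_j\|^2}\ge c,$$
so both (ii) and (iii) fail.

*Case 1: $n$ is constant.* By Proposition 1, $r_j$ is bounded. With probability at least $1/2$, the matrix $\sum_{k>j}\lambda_k\zeta_k\zeta_k'$ has trace at most $2nr_j$. Then $2nr_j+1$ is regular of level zero. Insert rows $1,\dots,j-1$, raising the level each time. This gives a bounded regular point of level $j-1$ for $W$.

If $E|z_{j1}^2-1|$ is bounded below, Lemmas 6 and 7 give (5.15). Without that assumption, we still have $q_j(-1)\ge(\zeta_j'v_-)^2/(1+\mu_-)\ge c$ with probability bounded below. Then $\sum_iw_{ji}\ge F_j(-1)\ge c$, so (ii) fails.

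In the remaining cases $n\to\infty$. Start with a minimizer $J$ in (2.1), and pass to a subsequence on which $|J|$ is constant and $A_J/n$ converges. Put $\Gamma=1+\sup M_j$, take $\Theta$ large, and take $\varepsilon$ from Lemma 5.

Enlarging $J$ increases $A_J$ and decreases $B_J$. We can therefore meet the hypotheses of Lemma 5 with boundedly many additions, as follows.

First, add indices with $\lambda_k>1$ until $A_J\ge4/\varepsilon^2$. Each addition increases $A_J$ by at least one. If no such index remains, then $A_J\ge n-B_J\ge n-\Gamma A_J$, so the target has already been reached for large $n$.

Next, add all $k$ with $|b_k|>\varepsilon\sqrt{A_J}$. These have $\gamma_k\ge b_k^2/2$, so there are at most $2\Gamma/\varepsilon^2$ of them.

*Case 2: $A_J=o(n)$.* By (5.1), this remains true after the enlargement. Apply Lemma 5 and insert the rows of $J\setminus\{j\}$, raising the level exactly for $k<j$. With probability bounded below, $W$ has a regular point $y\le CA_J=o(n)$ of level $j-1$. Each of the $n-j+1$ eigenvalues below $y$ contributes at least $y^{-2}$ to $\|R(y)\|_F^2$. Hence $n-j=o(n)$.

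Let $Z_0$ consist of the first $j-1$ rows of $Z$. Then $\|Z_0v_-\|^2\le\mu_-=o(n)$. By Latała's theorem [11], a matrix with at most $n$ rows and $n$ columns, and independent centered entries with bounded fourth moments, has expected norm at most $C\sqrt n$. For a fixed unit vector $v$, the exponential bound in the proof of Lemma 1(c) gives $P(\|Z_0v\|^2\le n/4)\le e^{-cn}$.

The unit vectors with at most two nonzero coordinates have nets of any fixed mesh with $O(n^2)$ points. Thus, outside an event of arbitrarily small fixed probability, $\|Z_0v\|\ge\sqrt n/4$ throughout a fixed neighborhood of these vectors. So $v_-$ is spread with probability bounded below, and Lemmas 6 and 7 give (5.15).

*Case 3: $A_J\ge cn$.* Before the enlargement, pass to a subsequence on which each member of $J$ satisfies $\lambda_k=1$, $b_k^2\ge cn$, or $b_k^2=o(n)$. Remove the members of the last kind. This changes $A_J$ and $B_J$ by $o(n)$, so $B_J\le\Gamma A_J$ still holds. After the enlargement, every $k\in J$ satisfies $|1/\lambda_k-1|\le C/\sqrt n$.

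Apply Lemma 5, and insert the rows of $J$ with $j$ last. We claim that, at each insertion, Lemma 6 applies with probability bounded below to all three targets
$$\tau=1/\lambda_k,\qquad\tau=1/\lambda_k\pm n^{-1/2}.$$

Consider the first row. Either $s(y_1)\ge1/\lambda_k+c\Theta/(2\sqrt{A_J})$ or $s(y_2)\le1/\lambda_k-c\Theta/(2\sqrt{A_J})$. In the first case, $q(y_1)$ exceeds all three targets with probability at least $1-C/\Theta^2$. Only the condition on $v_+$ is then needed, and Lemma 1(d) provides it because $\Theta$ is large. The second case is symmetric.

Suppose the claim holds at one insertion. The solution $y^*$ for $\tau=1/\lambda_k$ is the only new eigenvalue in the old gap. By (5.9), the other two solutions are regular for the new matrix. One has the old level and the other has the next level, and both have $y^*$ as a neighboring eigenvalue. Keep the one of higher level exactly when $k<j$.

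The unit eigenvector $v$ belonging to $y^*$ satisfies
$$|\zeta_k'v|=\frac{1}{\lambda_k\|R(y^*)\zeta_k\|}\ge c\sqrt n .$$
With probability tending to one, $\|\zeta_k\|\le2\sqrt n$ and $\max_a|z_{ka}|\le n^{1/3}$. On that event $v$ is spread. Lemma 7 then proves the claim at the next insertion.

There are boundedly many insertions, and the last one gives (5.15). This proves Theorem 2. $\square$
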